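\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{ex}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sw}{Sw}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[Iterated embedding problems]{Iterated embedding problems for the fundamental group of an affine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth affine curve over an algebraically closed field of characteristic $p>0$. We show that the first order theory of the inverse system of finite quotients of $\pi_1(C)$ is decidable. Every statement about this inverse system reduces, by an explicit rule, to a statement about covers of bounded ramification, and the curves of a given type for which it holds form a computable constructible set.
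\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $C$ be obtained by removing $r_C\ge1$ points from a smooth connected projective $k$-curve $X$ of genus $g_X$. Put $n_C=2g_X+r_C-1$. In characteristic zero $\pi_1(C)$ would be free of rank $n_C$, and any question about its finite quotients of bounded order could be settled by listing tuples of generators. In characteristic $p$ the group is neither finitely generated nor free, and it varies with the moduli of $C$. Its finite quotients are known by the theorem of Raynaud \cite{Ray} and Harbater \cite{Ha94}, conjectured by Abhyankar: they are the groups whose maximal prime-to-$p$ quotient can be generated by $n_C$ elements.

This list does not describe the maps between the quotients. The simplest questions about these maps are embedding problems (the terminology is recalled at the end of this introduction). The general question alternates quantifiers. For instance, is there a $G$-Galois cover of $C$ such that every $\Gamma$-Galois cover dominating it is dominated in turn by a $\Gamma'$-Galois cover? We formalize such iterated embedding problems as follows.

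\begin{df}\label{formulas}
The \emph{formulas on} a finite group $G$ are defined recursively. The symbol $\top$ is a formula on $G$. Negations and finite disjunctions of formulas on $G$ are formulas on $G$. If $\phi:\Gamma\to G$ is an epimorphism of finite groups and $\Psi$ is a formula on $\Gamma$, then $\exists_\phi\Psi$ is a formula on $G$.

Let $\Pi$ be a profinite group. Every epimorphism $\alpha:\Pi\to G$ \emph{satisfies} $\top$, and the connectives have their usual meaning. We say that $\alpha$ satisfies $\exists_\phi\Psi$ if the embedding problem $(\alpha,\phi)$ has a proper solution which satisfies $\Psi$. The \emph{size} of a formula is the largest order of a group occurring in it. A \emph{sentence} is a formula on the trivial group, and the \emph{theory} of $\Pi$ is the set of sentences satisfied by $\Pi\to1$.
\end{df}

This is the first order theory of the inverse system of $\Pi$ in the sense of Cherlin, van den Dries and Macintyre \cite{CDM} (see Lemma \ref{firstorder}). It is well understood for groups with the embedding property, such as free groups \cite{CDM,HL,Ch}. For the class of all projective groups it is undecidable \cite{CDM}. The group $\pi_1(C)$ is projective, but it does not have the embedding property.

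Earlier work on $\pi_1(C)$ concerns a single embedding problem. Pop \cite{Po95} and Harbater \cite{Ha03} solved those with quasi-$p$ kernel. Harbater and Stevenson \cite{HS} showed that every embedding problem has an \emph{effective} open subgroup, that is, one on which $\alpha$ remains surjective and the problem acquires a proper solution. Bary-Soroker and Kumar \cite{BK} found effective subgroups of index $p$. Kumar \cite{Ku} gave sufficient conditions for a subgroup to be effective, with the stated aim of understanding the inverse system. Kumar and Mandal \cite{KM} described the solutions for abelian prime-to-$p$ kernels in terms of a generalized Picard group. In an iterated problem each quantifier ranges over covers of unbounded genus, so there is no evident finite procedure even for one alternation. Our main result gives one for all sentences.

\begin{thm}\label{main}
\begin{enumerate}
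\item For every $C$, the theory of $\pi_1(C)$ is decidable.
\item Given a sentence $\Phi$ and a triple $(p,g,r)$, one can compute a Boolean combination of polynomial equations over $\FF_p$ with the following property. Over any algebraically closed field of characteristic $p$, it is satisfied by the defining data of an $r$-pointed curve of genus $g$ if and only if the fundamental group of the punctured curve satisfies $\Phi$.
\item There is an algorithm which decides whether a given sentence is satisfied by the fundamental groups of all smooth connected affine curves over all algebraically closed fields.
\end{enumerate}
\end{thm}

The defining data in (2) are equations for the curve and coordinates for the points, as specified in Section \ref{bounded}. Thus every sentence cuts out a constructible subset of the moduli space, defined over $\FF_p$. These subsets are not trivial: over $\overline{\FF}_p$ the theory determines a hyperbolic curve of genus zero as a scheme (Corollary \ref{tame}).

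Theorem \ref{main} rests on a structure theorem for $\pi_1(C)$. Let $R_t$ be the closed normal subgroup generated by the ramification groups of upper index greater than $t$, and let $\nu(\Gamma)$ be the number of maximal subgroups of a finite group $\Gamma$. The theorem says that once $t$ is moderately large, the only constraint on the image of $R_t$ is that it be quasi-$p$.

\begin{thm}\label{lifting}
Let $\cE=(\alpha:\pi_1(C)\to G,\ \phi:\Gamma\to G)$ be a finite embedding problem, and let $t\ge0$ satisfy $\nu(\Gamma)<2^t$. Let $M$ be a normal subgroup of $\Gamma$ and let $\gamma:\pi_1(C)/R_t\to\Gamma/M$ be an epimorphism. Then $\cE$ has a proper solution $\beta$ with $\beta(R_t)=M$ which induces $\gamma$ if and only if
\begin{enumerate}
\item $M$ is a quasi-$p$ group and $\phi(M)=\alpha(R_t)$, and
\item $\gamma$ and $\alpha$ induce the same map to $G/\phi(M)$.
\end{enumerate}
\end{thm}

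Any $t>(\log_2|\Gamma|)^2$ will do. So will $t=\frac32\log_2|\Gamma|+c$ for an absolute constant $c$, by \cite{LPS}, and this order of growth cannot be improved. Theorem \ref{lifting} converts each sentence about $\pi_1(C)$ into one about $\pi_1(C)/R_t$. The covers classified by this quotient have bounded genus in each degree, so elimination theory applies to them. We do not obtain a presentation of $\pi_1(C)$, and we make no claim that the algorithms are efficient.

The proof of Theorem \ref{lifting} combines the theorem of Pop and Harbater with a count of weak solutions for prime-to-$p$ kernels. For abelian kernels this count is the Grothendieck--Ogg--Shafarevich formula. For simple kernels we lift to characteristic zero using the Oort conjecture, proved by Obus--Wewers \cite{OW} and Pop \cite{Po14}. The classification of finite simple groups enters through Lemma \ref{out}.

Section \ref{groups} collects the group theory. Section \ref{counting} counts weak solutions, and Section \ref{solving} proves Theorem \ref{lifting}. Section \ref{reduction} gives the rule for translating formulas. Theorem \ref{main} is proved in Section \ref{bounded}. Section \ref{examples} gives examples of what the theory does and does not detect.

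\begin{notation}
A finite group is \emph{quasi-$p$} if it is generated by its $p$-subgroups, or equivalently if it has no nontrivial quotient of order prime to $p$. Homomorphisms of profinite groups are continuous. A \emph{finite embedding problem} for $\Pi$ is a pair $(\alpha:\Pi\to G,\ \phi:\Gamma\to G)$ of epimorphisms with $\Gamma$ finite. Its \emph{kernel} is $H=\ker\phi$. A \emph{weak solution} is a homomorphism $\beta:\Pi\to\Gamma$ with $\phi\beta=\alpha$, and a \emph{proper solution} is a surjective weak solution.

We write $\pi=\pi_1(C)$ and $B=X\setminus C$. Two facts about $\pi$ are used throughout. It is projective \cite[Proposition 1]{Se90}, so weak solutions always exist. Every finite embedding problem for $\pi$ with quasi-$p$ kernel has a proper solution (\cite[Theorem B]{Po95}, \cite[Corollary 4.6]{Ha03}).

For $x\in B$ fix an inertia group $I_x$ of $\pi$, and let $I_x^u$ be its ramification groups in the upper numbering. These are pro-$p$ groups for $u>0$. For $t\ge0$, $R_t$ is the closed normal subgroup of $\pi$ generated by all $I_x^u$ with $x\in B$ and $u>t$. Every finite quotient of $\pi$ kills $R_t$ for large $t$. The quotient $\pi/R_0$ is the tame fundamental group.

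Let $\rho:\pi\to A$ be an epimorphism onto a finite group, let $V\to X$ be the corresponding Galois cover, and let $V^\circ$ be the preimage of $C$. For $y\in V\setminus V^\circ$ let $A_{y,i}$ be the ramification groups at $y$ in the lower numbering. Let $f$ be a conjugation invariant function on the $p$-subgroups of $A$ with $f(1)=0$. The definition of the upper numbering \cite[Chapter IV]{Se79} and the Riemann--Hurwitz formula give
\begin{align}
\sum_{x\in B}\int_0^\infty f(\rho(I_x^u))\,du&=\frac1{|A|}\sum_y\sum_{i\ge1}|A_{y,i}|\,f(A_{y,i}),\label{herbrand}\\
n_{V^\circ}-1&=|A|(n_C-1)+\sum_y\sum_{i\ge1}(|A_{y,i}|-1).\label{hurwitz}
\end{align}

Finally, $\tau(n)$ is the least integer such that $\nu(\Gamma)<2^{\tau(n)}$ for all groups $\Gamma$ of order at most $n$. It is a computable function of $n$.
\end{notation}

\section{Group theory results}\label{groups}

If a finite $p$-group $P$ acts on a finite group $H$ of order prime to $p$, we write $H^P$ for the subgroup of fixed elements and put $i_P(H)=[H:H^P]$. The standard facts on coprime actions used below are in \cite[Chapter 3]{Is}.

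\begin{lm}\label{coprime}
\begin{enumerate}
\item If $L$ is a $P$-stable normal subgroup of $H$, then $i_P(H)=i_P(L)\,i_P(H/L)$.
\item If $H'$ is a $P$-stable subgroup of $H$, then $i_P(H')$ divides $i_P(H)$. If the two are equal, then $[H,P]\subset H'$.
\item The projection $H\rtimes P\to P$ has exactly $i_P(H)$ sections.
\end{enumerate}
\end{lm}

\begin{proof}
Part (1) holds because $H^P\to(H/L)^P$ is surjective.

For (2), fix a prime $\ell$ and choose $P$-stable Sylow $\ell$-subgroups $Q'\subset Q$ of $H'$ and $H$. Then $Q'^P$ and $Q^P$ are Sylow subgroups of $H'^P$ and $H^P$. So the $\ell$-parts of $i_P(H')$ and $i_P(H)$ are $[Q':Q'\cap Q^P]$ and $[Q:Q^P]$, and the first is at most the second. If $i_P(H')=i_P(H)$, then $H=H'H^P$ by counting. For $h=h'c$ with $h'\in H'$ and $c\in H^P$, and for $\sigma\in P$, we get $h\,\sigma(h)^{-1}=h'\sigma(h')^{-1}\in H'$. These elements generate $[H,P]$.

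For (3), the sections correspond to the Sylow $p$-subgroups of $H\rtimes P$. These are the $H$-conjugates of $P$, and the normalizer of $P$ in $H$ is $H^P$.
\end{proof}

Suppose $\phi:\Gamma\to G$ is an epimorphism whose kernel $H$ has order prime to $p$, and $P$ is a $p$-subgroup of $G$. We then write $i_P(H)$ for $i_{\tilde P}(H)$, where $\tilde P$ is any Sylow $p$-subgroup of $\phi^{-1}(P)$, acting by conjugation. This number depends only on the conjugacy class of $P$.

\begin{lm}\label{out}
Let $S$ be a nonabelian finite simple group of order prime to $p$. Let $I\subset\Out(S)$ be a subgroup which has a normal Sylow $p$-subgroup with cyclic quotient. Then $I$ is cyclic.
\end{lm}

\begin{proof}
We claim that $\Out(S)$ has a normal subgroup of order prime to $p$ whose quotient is a cyclic $p$-group. The prime $p$ is odd, because $|S|$ is even. If $S$ is alternating, sporadic or the Tits group, then $\Out(S)$ is a $2$-group. Otherwise $S$ is of Lie type. By \cite[Theorem 2.5.12]{GLS}, the quotient of $\Out(S)$ by the diagonal automorphisms is the product of a cyclic group and a group of graph automorphisms of order $1$, $2$ or $6$. Every prime dividing the order of the diagonal or the graph part divides $|S|$. This proves the claim.

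The subgroup $I$ inherits the property in the claim. Since its Sylow $p$-subgroup is also normal, $I$ is the direct product of two cyclic groups of coprime orders.
\end{proof}

\section{Counting weak solutions}\label{counting}

In this section $\alpha:\pi\to G$ is a homomorphism to a finite group, not necessarily surjective, and $\phi:\Gamma\to G$ is an epimorphism whose kernel $H$ is finite of order prime to $p$. Let $w(\alpha,\phi)$ be the number of homomorphisms $\beta:\pi\to\Gamma$ with $\phi\beta=\alpha$. For any such $\beta$ and any $u>0$, the group $\beta(I_x^u)$ is a Sylow $p$-subgroup of $\phi^{-1}(\alpha(I_x^u))$.

\begin{pro}\label{count}
With the notation above,
\begin{equation}\label{gos}
\log w(\alpha,\phi)=n_C\log|H|+\sum_{x\in B}\int_0^\infty\log i_{\alpha(I_x^u)}(H)\,du .
\end{equation}
\end{pro}

\begin{proof}
We use induction on $|H|$, for all curves at once. The case $H=1$ is clear. Replacing $G$ by $\alpha(\pi)$ and $\Gamma$ by its preimage, we may assume that $\alpha$ is surjective.

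\smallskip
\emph{Step 1: reduction to a minimal normal subgroup.}
Suppose $L$ is normal in $\Gamma$ and $1\ne L\subsetneq H$. By induction the lifts $\bar\beta:\pi\to\Gamma/L$ of $\alpha$ are counted by \eqref{gos} for $H/L$, and the lifts of each $\bar\beta$ to $\Gamma$ are counted by \eqref{gos} for $L$. A Sylow $p$-subgroup of the preimage of $\bar\beta(I_x^u)$ in $\Gamma$ is a Sylow $p$-subgroup of $\phi^{-1}(\alpha(I_x^u))$. So the second count does not depend on $\bar\beta$, and Lemma \ref{coprime}(1) gives \eqref{gos} for $H$.

From now on $H$ is a minimal normal subgroup of $\Gamma$. Fix a weak solution $\beta_0$ and let $\pi$ act on $H$ by conjugation through $\beta_0$. The weak solutions are the maps $c\beta_0$ with $c$ a $1$-cocycle, so $w(\alpha,\phi)=|Z^1(\pi,H)|$.

\smallskip
\emph{Step 2: $H$ is abelian.}
Then $H$ is a vector space over $\FF_\ell$ for a prime $\ell\ne p$, and
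\[
|Z^1(\pi,H)|=|H|\cdot|H^1(C,H)|/|H^0(C,H)|.
\]
As $C$ is affine, $H^2(C,H)=0$. The Grothendieck--Ogg--Shafarevich formula \cite{Ra66} therefore reads
\[
\dim H^1(C,H)-\dim H^0(C,H)=(n_C-1)\dim H+\sum_{x\in B}\Sw_x(H),
\]
where $\Sw_x(H)=\int_0^\infty\dim(H/H^{I_x^u})\,du$. This is \eqref{gos}.

\smallskip
\emph{Step 3: $H=S^m$ with $S$ nonabelian simple and $m>1$.}
Let $A=\beta_0(\pi)$ and let $V\to X$ be the corresponding cover. By \eqref{herbrand} and \eqref{hurwitz}, the formula to be proved is equivalent to
\begin{equation}\label{upstairs}
|A|\log\frac{|Z^1(\pi,H)|}{|H|}=(n_{V^\circ}-1)\log|H|+\sum_y\sum_{i\ge1}\bigl(\log|H|-|A_{y,i}|\log|H^{A_{y,i}}|\bigr).
\end{equation}
Since $\Gamma=AH$, the group $A$ permutes the $m$ simple factors of $H$ transitively. Let $A'$ be the stabilizer of the factor $S$, and put $C'=V^\circ/A'$. By induction \eqref{upstairs} holds with $(\pi_1(C'),A',S)$ in place of $(\pi,A,H)$ and with the same curve $V$. We show that each side of \eqref{upstairs} is $m$ times the corresponding side for $S$.

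The sheaf of groups $H$ on $C$ is the direct image of the sheaf $S$ on $C'$. Hence the groupoids of torsors under these two sheaves are equivalent (Shapiro's lemma). Counting torsors with weight $1/|\Aut|$ gives
\[
|Z^1(\pi,H)|/|H|=|Z^1(\pi_1(C'),S)|/|S|.
\]
This settles the left side, because $|A|=m|A'|$.

For the right side, let $K\subset A$ be a subgroup and put $K_a=a^{-1}Ka\cap A'$. The group $H^K$ is the product of the groups $S^{K_a}$ over the $K$-orbits on $A/A'$, and the orbit of $aA'$ has $|K|/|K_a|$ elements. Therefore
\[
|K|\log|H^K|=\sum_{a\in A/A'}|K_a|\log|S^{K_a}|.
\]
For $K=A_{y,i}$ we have $K_a=A'_{a^{-1}y,\,i}$. Summing over $y$ and $i$ and using $\log|H|=m\log|S|$ gives the claim.

\smallskip
\emph{Step 4: $H=S$ is nonabelian simple.}
Here $\Gamma=G\times_{\Out(S)}\Aut(S)$. Neither side of \eqref{gos} changes if we replace $G$ by its image in $\Out(S)$ and $\Gamma$ by the preimage of that image in $\Aut(S)$. Let $V\to X$ now be the $G$-Galois cover defined by $\alpha$. Its inertia groups $G_y$ are cyclic by Lemma \ref{out}. By \cite{OW,Po14}, a Galois cover with cyclic inertia groups lifts to a Galois cover of smooth projective curves over a finite extension $\cO$ of the ring of Witt vectors $W(k)$. Let $\cV$ be the resulting lift of $V$ with its $G$-action, and let $\Omega$ be an algebraic closure of the fraction field of $\cO$.

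Let $y\in V\setminus V^\circ$, write $\hat\cO_{\cV,y}=\cO[[z]]$, and let $D_y\subset\cV(\Omega)$ be the disc of points specializing to $y$. For $1\ne\sigma\in G_y$ the series $\sigma(z)-z$ has Weierstrass degree
\[
1+\#\{i\ge1:\sigma\in G_{y,i}\}.
\]
Its zeros in $D_y$ are simple, since in characteristic zero a nontrivial automorphism of finite order acts nontrivially on the tangent line at a fixed point. So this degree is the number of fixed points of $\sigma$ in $D_y$. In particular the cyclic group $G_y$ fixes some point $\tilde y\in D_y$. Choose these points $G$-equivariantly. After enlarging $\cO$ they define a $G$-stable divisor $\cD\subset\cV$, \'etale over $\cO$, with special fiber $V\setminus V^\circ$.

A nontrivial subgroup $Q\subset G_y$ fixes $\#\{i\ge1:Q\subset G_{y,i}\}$ points of $D_y\setminus\{\tilde y\}$. By descending induction on $Q$, the number of points of $D_y\setminus\{\tilde y\}$ with stabilizer exactly $Q$ is $\#\{i\ge1:G_{y,i}=Q\}$. Points outside the discs $D_y$ have trivial stabilizer. Hence the quotient of $(\cV\setminus\cD)_\Omega$ by $G$ is an orbifold curve of genus $g_X$ with $r_C$ punctures, and its orbifold points have cyclic $p$-groups $P_1,\dots,P_s$ as stabilizers. An orbit with stabilizer $P_j$ has $|G|/|P_j|$ points, so
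\begin{equation}\label{orbits}
\sum_{j=1}^s\log i_{P_j}(S)=\frac1{|G|}\sum_y\sum_{i\ge1}|G_{y,i}|\log i_{G_{y,i}}(S).
\end{equation}
Since $r_C\ge1$, the fundamental group $\Delta$ of this orbifold is the profinite completion of $F*P_1*\dots*P_s$ with $F$ free of rank $n_C$. The natural map $\Delta\to G$ embeds each $P_j$ as a stabilizer. By Lemma \ref{coprime}(3) this map has exactly
\begin{equation}\label{charzero}
|S|^{n_C}\prod_{j=1}^s i_{P_j}(S)
\end{equation}
lifts to $\Gamma$.

It remains to compare the two fibers. Let $U$ be $\cV\setminus\cD$ or one of its fibers $V^\circ$ and $(\cV\setminus\cD)_\Omega$. Let $\mathcal T(U)$ be the groupoid of $S$-torsors over $U$ equipped with an action of $\Gamma$ which extends the action of $S$ and covers the action of $G$ on $U$. Then $\mathcal T(V^\circ)$ is equivalent to the groupoid of lifts of $\alpha$, with conjugations by elements of $S$ as morphisms. In the same way $\mathcal T((\cV\setminus\cD)_\Omega)$ is equivalent to the groupoid of lifts of $\Delta\to G$.

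As $|S|$ is prime to $p$, restriction from $\cV\setminus\cD$ to either fiber is an equivalence on $S$-torsors \cite[XIII, 2.9--2.10]{SGA1}. These equivalences commute with pullback by elements of $G$ and with twisting by automorphisms of $S$. So they induce equivalences of the groupoids $\mathcal T$. Counting objects with weight $1/|\Aut|$, we find that $w(\alpha,\phi)$ equals \eqref{charzero}. Now \eqref{orbits} and \eqref{herbrand} give \eqref{gos}.
\end{proof}

\section{Solving embedding problems with prescribed low ramification}\label{solving}

We treat the two kinds of minimal normal subgroup separately and then combine them. In this section $\cE=(\alpha:\pi\to G,\ \phi:\Gamma\to G)$ is a finite embedding problem with kernel $H$.

\begin{lm}\label{primetop}
Suppose $H$ is a minimal normal subgroup of $\Gamma$ of order prime to $p$. Let $s\ge0$, and if $s>0$ assume that $i_{\alpha(I_x^s)}(H)>1$ for some $x\in B$. If $\nu(\Gamma)<2^{n_C+s}$, then $\cE$ has a proper solution.
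\end{lm}

\begin{proof}
Let $\Gamma'$ be a maximal subgroup of $\Gamma$ with $\phi(\Gamma')=G$, and put $H'=H\cap\Gamma'$. Then $[H:H']\ge2$. Let $P$ be a $p$-subgroup of $G$. We may choose the Sylow subgroup $\tilde P$ of $\phi^{-1}(P)$ inside $\Gamma'$. By Lemma \ref{coprime}(2), the ratio $i_P(H)/i_P(H')$ is a positive integer.

We claim that the ratio is at least $2$ if $\tilde P$ acts nontrivially on $H$. Otherwise the nontrivial normal subgroup $[H,\tilde P]$ of $H$ lies in $H'$. Since $\Gamma=H\Gamma'$, its conjugates under $\Gamma$ are its conjugates under $\Gamma'$, and these lie in $H'$. They generate a nontrivial normal subgroup of $\Gamma$ properly contained in $H$, which is impossible.

The claim applies to $P=\alpha(I_x^u)$ for $0<u\le s$. Proposition \ref{count} now gives
\[
w(\alpha,\phi|_{\Gamma'})\le2^{-n_C-s}\,w(\alpha,\phi).
\]
Every weak solution which is not proper has its image in one of the subgroups $\Gamma'$. There are fewer than $2^{n_C+s}$ of these, so some weak solution is proper.
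\end{proof}

For quasi-$p$ kernels we need solutions with deep ramification. This can be forced by enlarging the kernel.

\begin{lm}\label{deep}
Suppose $H$ is a nontrivial quasi-$p$ group. For every $s\ge0$, the problem $\cE$ has a proper solution $\beta$ with $\beta(R_s)\ne1$.
\end{lm}

\begin{proof}
Choose a prime $\ell\nmid p|\Gamma|$ and a simple $\FF_\ell[\Gamma]$-module $U$ on which $H$ acts nontrivially. Then $[U,H]$ is a nonzero submodule, so it equals $U$. Hence for every $m$ the group $U^m\rtimes H$ is generated by conjugates of $H$, and it is quasi-$p$. By the theorem of Pop and Harbater, $\alpha$ lifts to an epimorphism $\tilde\beta:\pi\to U^m\rtimes\Gamma$. Let $\beta:\pi\to\Gamma$ be the induced proper solution of $\cE$.

The $\ell^m$ linear combinations of the projections $U^m\to U$ give $\ell^m$ distinct lifts of $\beta$ to $U\rtimes\Gamma$. If $\beta(R_s)=1$, then Proposition \ref{count} bounds the number of such lifts by $|U|^{n_C+r_Cs}$. This is impossible for large $m$.
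\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
If $\beta$ is a proper solution, then $\beta(R_t)$ is generated by $p$-groups and maps onto $\alpha(R_t)$. So the conditions are necessary. We prove that they are sufficient by induction on $|H|$, the case $H=1$ being clear.

Suppose $L$ is normal in $\Gamma$ and $1\ne L\subsetneq H$. We have $\nu(\Gamma/L)\le\nu(\Gamma)$. By induction $\alpha$ lifts to an epimorphism $\alpha_1:\pi\to\Gamma/L$ with $\alpha_1(R_t)=ML/L$ which agrees with $\gamma$ modulo $ML$. Then $M$ and $\gamma$ satisfy conditions (1) and (2) for the problem $(\alpha_1,\Gamma\to\Gamma/L)$, and induction applies again. So we may assume that $H$ is a minimal normal subgroup of $\Gamma$. Then either $H\cap M=1$ or $H\subset M$.

If $H\cap M=1$, then $\Gamma=G\times_{G/\phi(M)}\Gamma/M$. Put $\beta=(\alpha,\gamma)$. Then $\beta(R_t)=\alpha(R_t)\times1=M$. As $\beta$ induces the epimorphism $\gamma$, it is surjective.

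Assume from now on that $H\subset M$. Then $\Gamma/M=G/\alpha(R_t)$, so every weak solution $\beta$ induces $\gamma$ and satisfies $\beta(R_t)H=M$. We must find a proper solution with $H\subset\beta(R_t)$.

Suppose first that $p$ divides $|H|$. Then $H$ is quasi-$p$ by minimality. Choose $s\ge t$ with $\alpha(R_s)=1$, and take $\beta$ as in Lemma \ref{deep}. The group $\beta(R_s)$ is a nontrivial normal subgroup of $\Gamma$ contained in $H$. Hence $H=\beta(R_s)\subset\beta(R_t)$.

Suppose finally that $|H|$ is prime to $p$. If $\beta$ is a weak solution such that $H$ normalizes $\beta(R_t)$, then $M/\beta(R_t)$ is a prime-to-$p$ quotient of the quasi-$p$ group $M$. So $\beta(R_t)=M$ contains $H$, and $\beta$ is the required solution. It remains to find such a $\beta$. Take any weak solution $\beta_0$. If all the groups $\beta_0(I_x^u)$ with $u>t$ centralize $H$, then so does $\beta_0(R_t)$, and we take $\beta=\beta_0$. Otherwise $i_{\alpha(I_x^s)}(H)>1$ for some $x$ and some $s>t$. Then Lemma \ref{primetop} provides a proper solution $\beta$, and $\beta(R_t)$ is normal in $\Gamma$.
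\end{proof}

The following consequence is needed in order to treat all curves at once.

\begin{cor}\label{large}
If $\nu(\Gamma)<2^{n_C}$, then $\cE$ has a proper solution.
\end{cor}

\begin{proof}
Filter $H$ by chief factors of $\Gamma$. At each step apply either the theorem of Pop and Harbater or Lemma \ref{primetop} with $s=0$.
\end{proof}

In the language of \cite{Ku}, an open subgroup $\pi_1(D)$ of $\pi$ on which $\alpha$ is surjective is effective for $\cE$ as soon as $n_D>\log_2\nu(\Gamma)$.

\section{Reduction of iterated embedding problems}\label{reduction}

We first relate Definition \ref{formulas} to the language of \cite{CDM}; see also \cite{Ch}. The \emph{complete system} $S(\Pi)$ of a profinite group $\Pi$ is the set of cosets of its open normal subgroups. The cosets of subgroups of index at most $n$ form the $n$-th sort, and every variable ranges over one sort. There are three relations. The first says of $gN$ and $g'N'$ that $N\subset N'$, the second says that $gN\subset g'N'$, and the third is the graph of multiplication in the groups $\Pi/N$.

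\begin{lm}\label{firstorder}
From a first order sentence $\theta$ about complete systems one can compute a sentence $\Phi$ such that, for every profinite group $\Pi$, the system $S(\Pi)$ satisfies $\theta$ if and only if $\Pi$ satisfies $\Phi$.
\end{lm}

\begin{proof}
Let $\theta(x_1,\dots,x_m)$ be a first order formula, let $G$ be a finite group, and let $c_1,\dots,c_m$ be cosets of normal subgroups of $G$, of the sorts of $x_1,\dots,x_m$. We construct a formula on $G$ which is satisfied by an epimorphism $\alpha:\Pi\to G$ exactly when $\theta(\alpha^{-1}(c_1),\dots,\alpha^{-1}(c_m))$ holds.

If $\theta$ is atomic, its truth value depends only on $G$ and the $c_i$, and we take $\top$ or $\neg\top$. Connectives are translated by connectives. The elements of the $n$-th sort are the sets $\beta^{-1}(c)$, where $\beta$ is a proper solution of some problem $(\alpha,\phi:\Gamma\to G)$ with $|\Gamma|\le n|G|$, and $c$ is a coset of a normal subgroup of index at most $n$ in $\Gamma$. So an existential quantifier over this sort becomes a finite disjunction, over the pairs $(\phi,c)$, of formulas $\exists_\phi\Psi$.
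\end{proof}

Conversely, a formula on $G$ is visibly a first order condition on the tuple of cosets $\alpha^{-1}(g)$, $g\in G$. So the two languages express the same statements.

We now give the translation rule, which depends only on $p$. For a formula $\Phi$ on $G$ and a quasi-$p$ normal subgroup $M$ of $G$, define a formula $\Phi_M$ on $G/M$ as follows. Put $\top_M=\top$, and let the operation commute with negation and disjunction. For $\phi:\Gamma\to G$ put
\[
(\exists_\phi\Psi)_M=\bigvee_{M'}\exists_{\phi_{M'}}\Psi_{M'} .
\]
Here $M'$ runs over the quasi-$p$ normal subgroups of $\Gamma$ with $\phi(M')=M$, and $\phi_{M'}:\Gamma/M'\to G/M$ is induced by $\phi$.

\begin{thm}\label{translate}
Let $\Phi$ be a formula on $G$ of size at most $n$, and let $t\ge\tau(n)$. Let $\alpha:\pi\to G$ be an epimorphism and put $M=\alpha(R_t)$. Then $\alpha$ satisfies $\Phi$ if and only if the induced epimorphism $\bar\alpha:\pi/R_t\to G/M$ satisfies $\Phi_M$.
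\end{thm}

\begin{proof}
We use induction on the formula. Only the case $\Phi=\exists_\phi\Psi$ needs an argument.

Suppose a proper solution $\beta$ of $(\alpha,\phi)$ satisfies $\Psi$, and put $M'=\beta(R_t)$. Then $M'$ occurs in the disjunction, and $\bar\beta:\pi/R_t\to\Gamma/M'$ is a proper solution of $(\bar\alpha,\phi_{M'})$. By induction it satisfies $\Psi_{M'}$.

Conversely, suppose that for some $M'$ a proper solution $\gamma$ of $(\bar\alpha,\phi_{M'})$ satisfies $\Psi_{M'}$. By Theorem \ref{lifting} there is a proper solution $\beta$ of $(\alpha,\phi)$ with $\beta(R_t)=M'$ and $\bar\beta=\gamma$. By induction $\beta$ satisfies $\Psi$.
\end{proof}

The bound on $t$ depends only on the orders of the groups in $\Phi$. It does not depend on the number of quantifiers or on the curve.

\section{Covers with bounded ramification}\label{bounded}

A smooth connected projective curve of genus $h$ embeds in $\PP^3$ with degree $2h+1$, and we represent curves in this way. The graph of a morphism of degree $e$ from a curve of degree $d$ to a curve of degree $d'$ is a smooth curve of degree $d+ed'$ in $\PP^3\times\PP^3\subset\PP^{15}$. A smooth curve of degree $d$ in projective space is cut out as a scheme by forms of degree $d$ \cite[Theorem 1]{Mu}. So once the genera and the degrees are fixed, curves, points and nonconstant morphisms are described by tuples of elements of $k$ of fixed length. We call these tuples \emph{codes}.

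Fix $p$. We call a condition on tuples \emph{effectively constructible} if, from its numerical data, one can compute a Boolean combination of polynomial equations over $\FF_p$ which is equivalent to it over every algebraically closed field of characteristic $p$. Quantifier elimination for algebraically closed fields is effective \cite[Chapter 9]{FJ}. So this class of conditions is closed under Boolean operations and under quantification over tuples.

\begin{lm}\label{codes}
The following conditions are effectively constructible.
\begin{enumerate}
\item A tuple is the code of a smooth connected curve of genus $h$.
\item A tuple is the code of a morphism of degree $e$ between two given curves.
\item A given morphism sends a given point to a given point, or is \'etale at a given point.
\item A given automorphism of a curve $V$ fixes a given point $y$ and acts trivially on $\cO_{V,y}/\mathfrak m_y^{i+1}$.
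\end{enumerate}
\end{lm}

\begin{proof}
Each condition can be decided by Gr\"obner basis computations which use only field operations and tests for zero \cite{Va}. For (1), compute the Hilbert polynomial and the dimension of $H^0(\cO)$, and apply the Jacobian criterion. For (2), check that the tuple defines a smooth connected curve in the product whose projections have degrees $1$ and $e$. Condition (3) is read off from the graph and its tangent line. Condition (4) says that the graph contains the $i$-th infinitesimal neighborhood of $(y,y)$ in the diagonal.

Now run such a procedure on a tuple of indeterminates. Branch at each test for zero, and discard the branches whose equations and inequations are inconsistent. An infinite branch would, by compactness, give a tuple over some field on which the procedure does not halt. So the tree is finite by K\"onig's lemma, and its accepting branches give the required Boolean combination.
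\end{proof}

Epimorphisms $\pi\to G$ up to conjugation in $G$ correspond to isomorphism classes of connected $G$-Galois covers $V\to X$ which are \'etale over $C$. Conjugate epimorphisms satisfy the same formulas, since an inner automorphism of $G$ lifts to one of $\Gamma$ along any $\phi$. Call the cover \emph{$t$-bounded} if the epimorphism kills $R_t$. A formula on $G$ may then be evaluated on a $t$-bounded cover \emph{relative to $\pi/R_t$}.

\begin{pro}\label{constructible}
Fix $g$, $r$, an integer $t\ge0$ and a formula $\Phi$ on $G$. Consider a code of an $r$-pointed curve $(X,B)$ of genus $g$, together with codes of a curve $V$ of given genus, of a morphism $V\to X$ of degree $|G|$, and of automorphisms of $V$ indexed by $G$. The condition that these data form a $t$-bounded $G$-Galois cover which satisfies $\Phi$ relative to $\pi/R_t$ is effectively constructible.
\end{pro}

\begin{proof}
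We use induction on $\Phi$. First let $\Phi=\top$. The data form a $G$-Galois cover when the automorphisms are distinct, obey the multiplication table of $G$ and commute with the map to $X$. These conditions can be checked on points, and so can \'etaleness over $C$. The cover is $t$-bounded if and only if
\begin{equation}\label{break}
\sum_{i\ge1,\ G_{y,i}\ne1}|G_{y,i}|\le t\,|G_{y,0}|
\end{equation}
for all $y$ over $B$. This inequality forces $G_{y,i}=1$ for $i>t|G|$. So it is a finite Boolean combination of conditions as in Lemma \ref{codes}(4).

Connectives cause no difficulty. Let $\Phi=\exists_\phi\Psi$ with $\phi:\Gamma\to G$. Then $V$ satisfies $\Phi$ if and only if there are a $t$-bounded $\Gamma$-Galois cover $W\to X$ satisfying $\Psi$ and a morphism $W\to V$ over $X$ which is equivariant with respect to $\phi$. Such a morphism has degree $|\ker\phi|$. By \eqref{hurwitz} and \eqref{break}, the genus of $W$ satisfies
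\[
2g_W-2\le|\Gamma|\,(n_C-1+rt).
\]
So the condition is a finite disjunction, over the possible genera, of existential quantifications over codes. The induction hypothesis and Lemma \ref{codes} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi$ be a sentence of size $n$, and put $t=\tau(n)$. By Theorem \ref{translate}, $\pi$ satisfies $\Phi$ if and only if $\pi/R_t$ satisfies the sentence $\Phi_M$ with $M=1$. By Proposition \ref{constructible}, applied to the trivial cover, this is an effectively constructible condition on the code of $(X,B)$. This proves (2).

For (1), fix a code of $(X,B)$ and finitely many generators of the ideal of polynomial relations over $\FF_p$ among its entries. The equations provided by (2) can then be tested by ideal membership.

For (3), we show that only finitely many triples $(p,g,r)$ need to be examined.

Suppose $p>n$. Then all the groups occurring in $\Phi$ have order prime to $p$. The maximal prime-to-$p$ quotient of $\pi$ is that of a free profinite group of rank $n_C$ \cite[XIII, 2.12]{SGA1}. So $\Phi$ has the same truth value as in that free group, and hence the same value as in characteristic zero. For given $n_C$ this value is computed by listing the generating $n_C$-tuples of the groups in $\Phi$.

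Suppose $n_C\ge\tau(n)$, with $p$ arbitrary. By Corollary \ref{large}, every embedding problem with $|\Gamma|\le n$ has a proper solution. By induction, each formula of size at most $n$ then has a truth value independent of $\alpha$, and $\exists_\phi\Psi$ has the same value as $\Psi$. So the value of $\Phi$ is obtained by deleting its quantifiers. It is the same for all such curves, and by the previous paragraph this includes those in characteristic zero.

There remain the finitely many triples with $p\le n$ and $2g+r-1<\tau(n)$. For each of them, (2) and quantifier elimination decide whether $\Phi$ holds for all codes.
\end{proof}

If $k'$ is a larger algebraically closed field, the epimorphism $\pi_1(C_{k'})\to\pi_1(C)$ is not injective, because there are new Artin--Schreier covers. The formulas do not see this difference.

\begin{cor}\label{basechange}
An epimorphism $\pi_1(C)\to G$ and its composite with $\pi_1(C_{k'})\to\pi_1(C)$ satisfy the same formulas. In other words, $S(\pi_1(C))$ is an elementary substructure of $S(\pi_1(C_{k'}))$.
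\end{cor}

\begin{proof}
Extension of the ground field does not change the ramification groups of a cover. So the claim follows from Theorem \ref{translate} and Proposition \ref{constructible}, whose equations are the same over $k$ and $k'$. The second assertion follows from the first by the proof of Lemma \ref{firstorder}.
\end{proof}

\section{Examples}\label{examples}

The first example shows that the bound on $t$ in Theorem \ref{lifting} has the right order of growth.

\begin{ex}
Let $C=\Aff^1$ and let $\alpha:\pi\to\ZZ/p\ZZ$ be given by $z^p-z=x^m$ with $p\nmid m$. The upper jump at infinity is $m$. Fix a prime $\ell\ne p$ and a nontrivial simple $\FF_\ell[\ZZ/p\ZZ]$-module $U$; it has $|U|$ endomorphisms. By Proposition \ref{count}, $\alpha$ has $|U|^m$ lifts to $U\rtimes\ZZ/p\ZZ$. A surjective lift to $\Gamma=U^{m+1}\rtimes\ZZ/p\ZZ$ would produce $|U|^{m+1}$ of them, so there is none. Yet $\Gamma$ is quasi-$p$, and conditions (1) and (2) of Theorem \ref{lifting} hold with $M=\Gamma$ for every $t<m$. Here $\log|\Gamma|$ is linear in $m$. Since $\Gamma$ is a quotient of $\pi$, the example also exhibits the failure of the embedding property.
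\end{ex}

Next we show that the theory depends on the moduli of $C$. The idea of detecting tameness by counting prime-to-$p$ covers is Tamagawa's \cite{Ta99}.

\begin{cor}\label{tame}
Given $p$, $n_C$ and $G$, there is a formula on $G$ which is satisfied by $\alpha:\pi\to G$ exactly when $\alpha$ is tame. Affine curves in characteristic $p$ whose fundamental groups have the same theory have isomorphic tame fundamental groups. In particular, two curves of genus zero over $\overline{\FF}_p$ with at least three punctures have the same theory if and only if they are isomorphic as schemes.
\end{cor}

\begin{proof}
Let $\ell\ne p$ be prime, and let $\phi$ be the projection from $\Gamma=\FF_\ell[G]\rtimes G$ to $G$. By Proposition \ref{count} we have $w(\alpha,\phi)\ge\ell^{|G|n_C}$, with equality exactly when $\alpha$ is tame. The condition $w(\alpha,\phi)\ge N$ is expressed by a formula. Indeed, it says that $\alpha$ lifts to an epimorphism onto some subgroup of the $N$-fold fiber product of $\Gamma$ over $G$ on which the $N$ projections are distinct. This proves the first assertion.

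The theory determines $n_C$, as the largest $m$ such that $(\ZZ/\ell\ZZ)^m$ is a quotient of $\pi$. Hence it determines the finite quotients of the tame fundamental group. That group is finitely generated \cite[XIII, 2.12]{SGA1}, so it is determined by its finite quotients \cite[Proposition 16.10.7]{FJ}. The last assertion follows from Tamagawa's theorem \cite{Ta03} that such curves of genus zero are determined as schemes by their tame fundamental groups.
\end{proof}

\begin{ex}
Let $p$ be odd and let $C=\PP^1\setminus\{0,1,\infty,\lambda\}$. Consider the sentence saying that there is a tame epimorphism onto the dihedral group of order $2p$. Such a cover is an unramified cyclic cover of degree $p$ of a double cover of $\PP^1$. The double cover must have positive genus, so it is the elliptic curve $y^2=x(x-1)(x-\lambda)$, and this curve must be ordinary. Conversely, if it is ordinary, then its unramified cyclic cover of degree $p$ is dihedral over $\PP^1$. So the constructible set given by Theorem \ref{main}(2) is the complement of the supersingular values of $\lambda$. This dependence of $\pi$ on $\lambda$ is well known; see \cite{Bo}.
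\end{ex}

Tamagawa \cite{Ta99} showed that the inertia subgroups can be recovered from the profinite group $\pi$. In contrast, they cannot be recovered by formulas.

\begin{ex}
Suppose $r_C\ge2$ and let $n$ be given. By the Riemann--Roch theorem there are Artin--Schreier covers $\alpha,\alpha':\pi\to\ZZ/p\ZZ$, each with an upper jump greater than $t=\tau(n)$, such that $\alpha$ is ramified at all points of $B$ and $\alpha'$ at only one. Both map $R_t$ onto $\ZZ/p\ZZ$. By Theorem \ref{translate} they satisfy the same formulas of size at most $n$. Hence no formula on $\ZZ/p\ZZ$ says that a cover is ramified at every point of $B$.
\end{ex}

\end{document}
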